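# A Short Proof of the Comparison Theorems for Orlicz–Lorentz Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery-Smith determined when one Orlicz–Lorentz functional dominates another, and when two of them are equivalent. We give a short, self-contained proof of both theorems, with all of their equivalent conditions. The modular is read as the measure of a family of intervals, which is estimated by one packing and one covering argument. We also remove a hypothesis from the necessity half, and show by an example that it cannot be removed from the sufficiency half.

*Mathematics subject classification: 46E30.*

## 1. Introduction

The $L_p$ spaces have two classical extensions. In an Orlicz space, the power in $\int |f|^p$ is replaced by a function $G$. In a Lorentz space, $f$ is replaced by its non-increasing rearrangement $f^*$, and a weight is inserted. Making both changes gives the Orlicz–Lorentz spaces. We write these as $L_{F,G}$, where $F$ fixes the norms of characteristic functions and $G$ plays the part of the second index in $L_{p,q}$.

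It is classical that $L_{p,q_2}\subseteq L_{p,q_1}$ when $t^{q_1/q_2}$ is convex. Montgomery-Smith [Mo1] found the general form of this fact. Under mild growth conditions, $\|f\|_{F,G_1}\le c\|f\|_{F,G_2}$ holds exactly when $G_1\circ G_2^{-1}$ is *almost convex*. He deduced seven criteria for two such spaces to be equivalent. His proof runs through twenty-four lemmas.

Our proof rests on two observations. The first is that, in logarithmic coordinates, a function $f$ determines a family of intervals that does not depend on $G$. The modular of $f$ is the measure of this family, and changing $G$ only changes the way that lengths are measured. The second is that each 'almost' property, and each of the integral conditions $(J)$ and $(L)$, says that a certain function seldom drops by a large amount. This property is preserved by sums and by changes of variable, so the criteria follow from one another by simple identities.

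## 2. Definitions

The terminology is that of [Mo1]. The measure space is $[0,\infty)$ with Lebesgue measure. We write $u\approx v$ if $c^{-1}v\le u\le cv$ for some constant $c$.

*Definition:* A *$\varphi$-function* is an increasing homeomorphism $F$ of $[0,\infty)$. We put $\tilde F(t)=1/F(1/t)$, with $\tilde F(0)=0$. We call $F$ *dilatory* if $F(c_1t)\ge c_2F(t)$ for all $t$, for some $c_1,c_2>1$. It satisfies the *$\Delta_2$-condition* if $F^{-1}$ is dilatory, that is, if $F(2t)\le cF(t)$. Two $\varphi$-functions are *equivalent*, written $F\asymp G$, if $F(t/c)\le G(t)\le F(ct)$, that is, if $F^{-1}\approx G^{-1}$.

*Definition:* For $\varphi$-functions $F$ and $G$, the *modular* and the *Orlicz–Lorentz functional* are
$$\rho_{F,G}(f)=\int_0^\infty G\bigl(f^*\circ\tilde F\circ\tilde G^{-1}(s)\bigr)\,ds,\qquad \|f\|_{F,G}=\inf\{c>0:\rho_{F,G}(f/c)\le1\}.$$
The space $L_{F,G}$ consists of those $f$ for which $\|f\|_{F,G}<\infty$. Two such spaces are *equivalent* if their functionals are related by $\approx$.

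By monotone convergence, $\|f\|_{F,G}\le 1$ if and only if $\rho_{F,G}(f)\le1$. Also $\|\chi_{[0,t]}\|_{F,G}=\tilde F^{-1}(t)$. If $d_f$ is the distribution function of $|f|$, then $\rho_{F,G}(f)=\int_0^\infty\tilde G\circ\tilde F^{-1}(d_f(t))\,dG(t)$. This formula gives (2.2) below, and (2.1) is immediate.

**(2.1)** If $G$ is dilatory, then for each $A$ there is a $c$ such that $\rho_{F,G}(f)\le A$ implies $\|f\|_{F,G}\le c$.

**(2.2)** If $G$ satisfies the $\Delta_2$-condition and $F_1\asymp F_2$, then $\rho_{F_1,G}(cf)\approx\rho_{F_2,G}(f)$ for each fixed $c>0$.

We also need a standard fact about convexity.

**(2.3)** A $\varphi$-function $\Phi$ is equivalent to a convex function if and only if, for some $c\ge1$, we have $\Phi(s)/s\le c\,\Phi(t)/t$ whenever $0<s\le t$.

Indeed, given the inequality, the function $\Phi_0(t)=\int_0^t\sup_{s\le r}(\Phi(s)/s)\,dr$ is convex, and $\Phi_0(t/c)\le\Phi(t)\le\Phi_0(2t)$. Conversely, suppose that $\Phi_0(t/c)\le\Phi(t)\le\Phi_0(ct)$ with $\Phi_0$ convex. Then the inequality holds with constant $c^2$, by convexity if $t\ge c^2s$ and by monotonicity otherwise.

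*Definition:* We say that $G_1$ is *almost more convex than* $G_2$ if there are $a,b>1$ and $N\in\mathbb N$ such that, for each integer $m\ge1$, the inequality
$$\frac{G_1(a^{n+m})}{G_1(a^n)}\ge a^{-N}\,\frac{G_2(a^{n+m})}{G_2(a^n)}$$
fails for fewer than $b^m$ integers $n$. We say that $G_1$ is *almost equivalent to* $G_2$ if the same is true of the two-sided inequality, with $a^N$ in the upper bound. When $G_2(t)=t$, we call $G_1$ *almost convex* and *almost linear*, respectively.

*Definition:* An *$N$-function* is a $\varphi$-function $H$ equivalent to some $H_0$ for which $H_0(t)/t$ is an increasing bijection of $(0,\infty)$. We let $H^*$ denote a $\varphi$-function such that $H^{-1}(t)\,H^{*-1}(t)\approx t$. Then $H$ satisfies *condition $(J)$* if $1/\tilde H^{*-1}$ has finite Luxemburg functional in $L_{H^*}$, that is, if
$$\int_0^\infty H^*\bigl(H^{*-1}(1/s)/c\bigr)\,ds\le1\quad\text{for some }c>0.$$
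For brevity, an $N$-function satisfying $(J)$ will be called a *$J$-function*.

*Definition:* A *weight* is a positive function $w$ on $(0,\infty)$ for which $\int_0^t w$ is a $\varphi$-function. It is *strictly monotone* if it is an increasing or decreasing bijection of $(0,\infty)$. Such a weight satisfies *condition $(L)$* if
$$\int_0^\infty\frac{dt}{w^{-1}(c\,w(t))}<\infty\quad\text{for some }c>0.$$

## 3. Earlier Comparison Results

Condition $(L)$ is due to Lorentz [Lo]. He showed that, for a decreasing strictly monotone weight $w$, it characterizes when the Lorentz space $\Lambda_{w,1}$ is an Orlicz space. Raynaud [R] gave a sufficient condition for $\Lambda_{w,p}$ in terms of products of two weights satisfying $(L)$. Both results are contained in the theorems of [Mo1], which were later applied in [Mo2] and [Mo–S]. Embeddings between Orlicz spaces and the spaces $L_{p,q}$ are characterized in [M–P–T]. We know of no proof of the general theorems other than the original one.

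From [Mo1] we take the statements, the reduction to $G_1\circ G_2^{-1}$, and the use of step functions as tests. We also take the device of subdividing an interval to improve an exponent.

The closest later work is that of Kalton [K, Section 6]. He restates Montgomery-Smith's criterion for $L_F[0,1]$ to be a Lorentz space as a bound on the number of separated scales at which $F$ behaves badly. He notes that a proof is implicit in his treatment of elastic Orlicz functions. Our notion of a tame function is a one-sided, summed form of this kind of counting.

Cutting the line at successive large drops, to obtain a Jordan decomposition up to a bounded error, is a familiar method; see Łochowski [Ł]. The last step of Lemma 5.1.2 is the two-point case of Gallai's argument for piercing intervals. No result from these sources is assumed below.

## 4. The Comparison Theorems

In both theorems, $G$ stands for $G_1\circ G_2^{-1}$.

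**Theorem 4.1.** *Let $F$, $G_1$ and $G_2$ be $\varphi$-functions, and consider these statements.*

i) *There is a $c<\infty$ such that $\|f\|_{F,G_1}\le c\|f\|_{F,G_2}$ for all measurable $f$.*

ii) *$G$ is almost convex.*

iii) *There is a $J$-function $H$ such that $G\circ H$ is equivalent to a convex function.*

iv) *$G_1$ is almost more convex than $G_2$.*

*Statements (ii) and (iii) are always equivalent. If $G_1$ or $G_2$ is dilatory, then (ii)⇒(i). If $G_1$ or $G_2$ satisfies the $\Delta_2$-condition, then (i)⇒(ii). If $G_2$ has both properties, then (ii)⇔(iv).*

**Theorem 4.2.** *Let $F_1$, $F_2$, $G_1$ and $G_2$ be $\varphi$-functions. Suppose that at least one of $G_1,G_2$ is dilatory, and that at least one satisfies the $\Delta_2$-condition. Then the statement*

i) *$L_{F_1,G_1}$ and $L_{F_2,G_2}$ are equivalent*

*holds if and only if $F_1\asymp F_2$ and one of the following mutually equivalent conditions holds.*

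ii) *$G$ is almost linear.*

iii) *$G=H\circ K^{-1}$ for some $J$-functions $H$ and $K$.*

iv) *$G=H^{-1}\circ K$ for some $J$-functions $H$ and $K$.*

v) *$G_1$ is almost equivalent to $G_2$.*

vi) *$G_1/G_2\approx H/K$ for some $J$-functions $H$ and $K$.*

vii) *$G_1/G_2\approx w_0w_1$ for some strictly monotone weights $w_0$ and $w_1$ satisfying $(L)$.*

viii) *$tG_1(t)/G_2(t)\approx\Phi(t)$ for some almost linear $\varphi$-function $\Phi$.*

These are Theorems 4.2 and 4.3 of [Mo1], where (iii) of Theorem 4.1 is written $G\succ H^{-1}$. The implication (i)⇒(ii) of Theorem 4.1 is slightly stronger here. In the case that only $G_1$ is assumed to satisfy the $\Delta_2$-condition, [Mo1] also requires one of the functions to be dilatory.

## 5. The Proof of the Comparison Theorems

The comparison of the functionals is carried out in Sections 5.1–5.3. Sections 5.4 and 5.5 translate the other conditions into the same language, and Section 5.6 assembles the theorems.

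### 5.1. The Modular as a Measure of Intervals

A *scale* is an increasing homeomorphism of $\mathbb R$, and $\iota$ is the identity. To a $\varphi$-function $G$ we attach the scale $g(x)=\log_2G(2^x)$, always denoted by the corresponding lower case letter. This correspondence respects compositions and inverses.

Intervals are compact and may be single points. A family of intervals is *non-overlapping* if their interiors are disjoint. For some constant $A$ and all intervals $I$, we have
$$|g(I)|\ge |I|/A-A\quad\text{and}\quad |g(I)|\le A|I|+A$$
precisely when $G$ is, respectively, dilatory and $\Delta_2$. We apply these two terms to $g$ as well. Each property is preserved by composition.

Let $\mu$ be the measure on the $(y,x)$-plane given by ordinary area in the coordinates $t=2^y$, $s=2^{-x}$. For a scale $g$, put $\mu_g(E)=\mu((g\times g)(E))$. A *staircase* is a set $\{(y,x):y<v(x)\}$, where $v:\mathbb R\to[-\infty,\infty]$ is non-decreasing. Given $F$ and $f$, let $R_f$ be the staircase with $v(x)=\log_2f^*(\tilde F(2^{-x}))$. Then
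$$\rho_{F,G}(f)=\mu_g(R_f), \tag{5.1}$$
because in the coordinates $t=2^{g(y)}$, $s=2^{-g(x)}$, the set $R_f$ is the region under the graph of $G\circ f^*\circ\tilde F\circ\tilde G^{-1}$.

We identify a point $(y,x)$ having $y\le x$ with the interval $[y,x]$. The intervals that contain a given interval $I$ form a quadrant $Q(I)$, and
$$\mu(Q(I))=2^{-|I|},\qquad \mu_g(Q(I))=2^{-|g(I)|}.$$
A staircase that contains the point $I$ contains all of $Q(I)$.

**Lemma 5.1.1.** *Let $I_1,\dots,I_n$ be non-overlapping intervals of positive length, listed from left to right. Put $p_k=2^{-|I_k|}$ and $p_{n+1}=0$. Then*
$$\mu\Bigl(\bigcup_k Q(I_k)\Bigr)\ge\sum_{k=1}^n p_k(1-p_{k+1}).$$
*In particular, the measure is at least $\frac12\sum p_k$ if every $|I_k|\ge1$.*

*Proof:* Write $I_k=[y_k,x_k]$ and $x_{n+1}=\infty$. The sets $\{y\le y_k,\ x_k\le x<x_{k+1}\}$ are disjoint subsets of the union. The $k$th has measure $p_k(1-2^{x_k-x_{k+1}})\ge p_k(1-p_{k+1})$. ∎

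**Lemma 5.1.2.** *A staircase $R$ with $\mu(R)\le1$ is covered by countably many quadrants $Q(I_n)$ with $\sum2^{-|I_n|}\le6$.*

*Proof:* Let $R=\{y<v(x)\}$. Since $2^{v(x)-x}\le\mu(R)\le 1$, every point of $R$ is an interval of positive length. The sets $\{y<v(n+1),\ n+1\le x<n+2\}$, for $n\in\mathbb Z$, are disjoint subsets of $R$. Adding their measures gives
$$\sum_n2^{v(n+1)-n}\le4. \tag{5.2}$$
Let $I_n=[\min\{n,v(n+1)\},\,n]$, omitting those $n$ for which $v(n+1)=-\infty$. Then $\sum2^{-|I_n|}\le4$. Each $[y,x]\in R$ of length at least $1$ contains $I_{\lfloor x\rfloor}$.

Call the remaining members of $R$, if there are any, *short*. A short interval $[y,x]$ makes the term $n=\lfloor x\rfloor$ of (5.2) exceed $\frac12$, so the short intervals lie in a bounded set. Let $\alpha$ be the infimum of their right endpoints, and $\beta$ the supremum of their left endpoints.

If a short interval contained neither $\alpha$ nor $\beta$, there would be a short interval on each side of it. Lemma 5.1.1, with $\frac12<p_1,p_2,p_3<1$, would then give
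$$\mu(R)\ge p_2+(1-p_2)(p_1+p_3)>1.$$
So the cover is completed by $Q([\alpha,\alpha])$ and $Q([\beta,\beta])$. ∎

### 5.2. Tame Functions

The *drop* of a function $\psi:\mathbb R\to\mathbb R$ over $[y,x]$ is $\psi(y)-\psi(x)$.

*Definition:* We call $\psi$ *tame* if there are $B,C,\lambda>0$ such that
$$\sum_k2^{-\lambda|I_k|}\le B$$
for every non-overlapping family of intervals over each of which $\psi$ drops by at least $C$. We write $\psi\in\mathcal T$ if both $\psi$ and $-\psi$ are tame.

A function whose drops are bounded above is tame, since the condition is vacuous for large $C$. This includes all bounded functions and all non-decreasing functions.

**Lemma 5.2.1.**

i) *In the definition, we may take $\lambda=1$.*

ii) *A sum of two tame functions is tame. Hence $\mathcal T$ is an additive group.*

iii) *If $\psi$ is tame and $g$ is a $\Delta_2$ scale, then $\psi\circ g$ is tame.*

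*Proof:* (i) Take an integer $r\ge\lambda$. If $\psi$ drops by at least $rC$ over $I$, then it drops by at least $C$ over one of the $r$ equal parts $I'$ of $I$. Moreover $2^{-|I|}\le2^{-\lambda|I'|}$.

(ii) If $\psi_1+\psi_2$ drops by at least $C_1+C_2$ over $I$, then some $\psi_i$ drops by at least $C_i$ over $I$.

(iii) The drop of $\psi\circ g$ over $I$ is the drop of $\psi$ over $g(I)$, and $2^{-A|I|}\le2^A2^{-|g(I)|}$. ∎

**Lemma 5.2.2.** *Let $\psi$ be continuous and tame. Then $\mathbb R$ can be cut into consecutive intervals $J_k$, $k\in\mathbb Z$, called cells, such that $\sum2^{-|J_k|}<\infty$ and $\psi$ drops by at most a constant $C>0$ over any subinterval of a cell.*

*Proof:* Take $B$ and $C$ from the definition, with $\lambda=1$. Starting at $0$ and moving right, choose $J_0,J_1,\dots$ in turn. Make $J_k$ as long as possible, subject to $|J_k|\le k+1$ and to the bound $C$ on drops over its subintervals.

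By continuity, $J_k$ has positive length, and either $|J_k|=k+1$ or $J_k$ contains an interval with drop exactly $C$. Hence $\sum_{k\ge0}2^{-|J_k|}\le B+1$. In particular $|J_k|\to\infty$, so these cells cover $[0,\infty)$. Treat $(-\infty,0]$ in the same way. ∎

An interval that contains no cell lies within two adjacent cells, so $\psi$ drops by at most $2C$ over it.

**Lemma 5.2.3.**

i) *If $\psi$ is continuous and tame, and $\varepsilon>0$, then*
$$\psi=\tau-\sigma+O(1),$$
*where $\tau$ and $\sigma$ are scales, $\sigma\in\mathcal T$, and $\sigma$ is $\varepsilon$-Lipschitz. If $\psi\in\mathcal T$, then also $\tau\in\mathcal T$.*

ii) *Let $g_1$ and $g_2$ be scales with $g_1-g_2$ tame. If $g_2$ is dilatory, so is $g_1$. If $g_1$ is $\Delta_2$, so is $g_2$.*

*Proof:* (i) Let $\sigma$ be continuous and linear on each cell $J_k$, increasing across it by $\min\{2C,\varepsilon|J_k|\}$. This increment equals $2C$ for all but finitely many $k$, so $\sigma$ is an $\varepsilon$-Lipschitz scale. An interval over which $\sigma$ rises by more than $4C$ contains a cell, so $-\sigma$ is tame.

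The function $\psi+\sigma/2$ drops by at most $C$ over any subinterval of a cell. It has a positive drop over only finitely many whole cells. Its drops are therefore bounded above, so it differs by a bounded function from the continuous non-decreasing function $\tau_0(x)=\sup_{z\le x}(\psi+\sigma/2)(z)$. Put $\tau=\tau_0+\sigma/2$. The last assertion holds because $\mathcal T$ is a group.

(ii) By (i), for every $\varepsilon>0$ there is an $A_\varepsilon$ such that $|g_2(I)|-|g_1(I)|\le\varepsilon|I|+A_\varepsilon$ for all $I$. ∎

### 5.3. Comparison of the Modulars

The next lemma is the heart of the proof. It needs no growth conditions.

**Lemma 5.3.1.** *Let $F$, $G_1$ and $G_2$ be $\varphi$-functions, and let $g=g_1\circ g_2^{-1}$. The following are equivalent.*

i) *$g-\iota$ is tame.*

ii) *For some $A\ge1$, $\rho_{F,G_2}(f)\le1$ implies $\rho_{F,G_1}(f)\le A$.*

iii) *For some $A\ge1$, $\rho_{F,G_2}(f)\le1/A$ implies $\rho_{F,G_1}(f)\le A$.*

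*Proof:* Let $R$ be the staircase $(g_2\times g_2)(R_f)$. By (5.1),
$$\rho_{F,G_2}(f)=\mu(R),\qquad\rho_{F,G_1}(f)=\mu_g(R).$$
Up to finitely many horizontal and vertical lines, which are null for both measures, every finite union of quadrants arises in this way from a step function $f$. Note also that the drop of $g-\iota$ over $I$ is $|I|-|g(I)|$.

(i)⇒(ii). Take cells $J_k$ for $g-\iota$, and cover $R$ as in Lemma 5.1.2. If $I_n$ contains a cell $J_k$, then $Q(I_n)\subseteq Q(J_k)$. So $R$ is covered by the quadrants $Q(J_k)$ together with those $Q(I_n)$ for which $I_n$ contains no cell. Each interval $I$ now in use has $|I|-|g(I)|\le 2C$. Therefore
$$\mu_g(R)\le2^{2C}\Bigl(6+\sum_k2^{-|J_k|}\Bigr).$$

(ii)⇒(iii) is trivial.

(iii)⇒(i). Consider a finite non-overlapping family $I_k$ with every $|g(I_k)|\ge1$. Apply (iii) to $R=\bigcup Q(I_k)$, and Lemma 5.1.1 to the intervals $g(I_k)$. This shows that
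$$\sum2^{-|I_k|}\le1/A\quad\Longrightarrow\quad\sum2^{-|g(I_k)|}\le2A. \tag{5.3}$$

The lengths of the intervals $g^{-1}([n,n+1])$, $n\in\mathbb Z$, are bounded by some number $L$. For otherwise we could violate (5.3) by choosing more than $4A$ very long ones. Hence $|I|>2L$ implies $|g(I)|\ge1$.

Choose $C>2L$ with $2^C>4A^2$. If $g-\iota$ drops by at least $C$ over $I$, then $|I|\ge C$, and so
$$|g(I)|\ge1,\qquad 2^{-|I|}<\frac1{2A},\qquad 2^{-|g(I)|}>4A^2\,2^{-|I|}.$$
Suppose that a finite non-overlapping family of such intervals had $\sum2^{-|I_k|}>1/A$. Then some subfamily would have its sum between $1/(2A)$ and $1/A$, and this subfamily would violate (5.3). So $g-\iota$ is tame. ∎

**Lemma 5.3.2.** *Suppose that $F_1\asymp F_2$, that $G_1$ or $G_2$ satisfies the $\Delta_2$-condition, and that $\|f\|_{F_1,G_1}\le c\|f\|_{F_2,G_2}$ for all $f$. Then $g_1\circ g_2^{-1}-\iota$ is tame.*

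*Proof:* We know that $\rho_{F_2,G_2}(cf)\le1$ implies $\rho_{F_1,G_1}(f)\le1$. If $G_1$ is $\Delta_2$, apply (2.2) to the conclusion, to obtain Lemma 5.3.1(iii) with $F=F_2$. If $G_2$ is $\Delta_2$, apply (2.2) to the hypothesis, to obtain the same statement with $F=F_1$. ∎

### 5.4. The 'Almost' Properties and Tameness

**Lemma 5.4.1.** *Suppose that $G_1$ or $G_2$ satisfies the $\Delta_2$-condition. Then $G_1$ is almost more convex than $G_2$ if and only if $g_1-g_2$ is tame. Also, $G_1$ is almost equivalent to $G_2$ if and only if $g_1-g_2\in\mathcal T$.*

*In particular, any $\varphi$-function $G$ is almost convex if and only if $g-\iota$ is tame, and almost linear if and only if $g-\iota\in\mathcal T$.*

*Proof:* Put $\psi=g_1-g_2$ and $a=2^\alpha$. The inequality defining 'almost more convex' fails exactly when $\psi$ drops by more than $N\alpha$ over the grid interval $[n\alpha,(n+m)\alpha]$. Call such an interval *exceptional*.

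Let $\psi$ be tame with $\lambda=1$, and take $\alpha=1$ and $N\ge C$. The exceptional intervals of length $m$ split, according to the residue of $n$ modulo $m$, into $m$ non-overlapping families. So there are at most $m2^mB$ of them, which is less than $b^m$ for a suitable $b$. If $\psi\in\mathcal T$, add the counts for $\psi$ and $-\psi$.

Conversely, let $G_1$ be almost more convex than $G_2$. By the case $m=1$, the increments of $g_2$ over the intervals $[n\alpha,(n+1)\alpha]$ exceed those of $g_1$ by at most a constant. One of the two scales is $\Delta_2$, so these increments of $g_2$ are bounded by some $A$. Thus $\psi$ drops by at most $A$ over any part of such an interval.

If $\psi$ drops by more than $N\alpha+2A$ over $I$, it follows that $I$ contains a grid interval, and that the largest one is exceptional. For a non-overlapping family of such $I$, we obtain
$$\sum2^{-\lambda|I|}\le\sum_{m\ge1}b^m2^{-\lambda\alpha m},$$
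which is finite for large $\lambda$. If $G_1$ is almost equivalent to $G_2$, apply this to both $\psi$ and $-\psi$. ∎

**Lemma 5.4.2.** *The almost linear $\varphi$-functions are dilatory, satisfy the $\Delta_2$-condition, and form a group under composition.*

*Proof:* The first two assertions follow from Lemma 5.2.3(ii), applied to $g-\iota$ and $\iota-g$. The third then follows from Lemma 5.2.1 and the identities
$$g^{-1}-\iota=(\iota-g)\circ g^{-1},\qquad g\circ h-\iota=(g-\iota)\circ h+(h-\iota).\qquad∎$$

### 5.5. The Integral Conditions (L) and (J)

For a scale $\sigma$ and a real number $C$, put $E_C=\{(y,x):\sigma(x)-\sigma(y)>C\}$. These sets decrease to the empty set as $C\to\infty$. So if one of them has finite measure, then $\mu(E_C)\to0$.

**Lemma 5.5.1.** *A scale $\sigma$ belongs to $\mathcal T$ if and only if $\mu(E_C)<\infty$ for some $C$.*

*Proof:* If $-\sigma$ is tame, take cells for it. Every member of $E_{2C}$ contains a cell, so $\mu(E_{2C})\le\sum2^{-|J_k|}<\infty$.

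Conversely, choose $C>0$ with $\mu(E_C)\le\frac12$. If $I\in E_C$, then $Q(I)\subseteq E_C$, and so $|I|\ge1$. By Lemma 5.1.1, every non-overlapping family in $E_C$ has $\sum2^{-|I_k|}\le1$. ∎

**Lemma 5.5.2.**

i) *Let $w$ be a strictly monotone weight, and write $\log_2w(2^x)=\pm\sigma(x)$, where $\sigma$ is a scale. Then $w$ satisfies $(L)$ if and only if $\sigma\in\mathcal T$.*

ii) *An $N$-function satisfies $(J)$ if and only if it is almost linear.*

iii) *If $H$ is a $\varphi$-function with $h=\iota+\tau+O(1)$ for some scale $\tau\in\mathcal T$, then $H$ is a $J$-function.*

*Proof:* (i) The integral in $(L)$ is the area of $\{(t,s):1/s>w^{-1}(c\,w(t))\}$. This area is $\mu(E_C)$ with $C=\pm\log_2c$.

(ii) Let $\sigma$ be the scale of $H^{*-1}$, so that $\sigma=\iota-h^{-1}+O(1)$. The integral in $(J)$ is the area of $\{(t,s):c\,H^{*-1}(t)<H^{*-1}(1/s)\}$, which is $\mu(E_{\log_2c})$. So $(J)$ holds if and only if $\sigma\in\mathcal T$, that is, if and only if $H^{-1}$ is almost linear. Now use Lemma 5.4.2.

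(iii) Put $h_0=\iota+\tau$, so that $H_0(t)/t$ is an increasing bijection of $(0,\infty)$. Since $h_0^{-1}$ is $1$-Lipschitz and $h-h_0$ is bounded, $h^{-1}-h_0^{-1}$ is bounded. Thus $H\asymp H_0$, and $H$ is an $N$-function. It is almost linear, so (ii) applies. ∎

One may also allow $w$ to have jumps, reading $w^{-1}$ as a generalized inverse. The proof that $(L)$ implies $\sigma\in\mathcal T$ uses only the monotonicity of $\sigma$.

### 5.6. The Proof of Theorems 4.1 and 4.2

Throughout, $g=g_1\circ g_2^{-1}$, so that
$$g_1-g_2=(g-\iota)\circ g_2. \tag{5.4}$$

*Proof of Theorem 4.1:* By Lemma 5.4.1, statement (ii) says that $g-\iota$ is tame. Thus (i)⇒(ii) is Lemma 5.3.2.

(ii)⇒(i). By Lemma 5.2.3(ii), $G$ is dilatory. Hence $G_1=G\circ G_2$ is dilatory under either hypothesis. Now Lemma 5.3.1(ii) and (2.1) give (i).

(ii)⇔(iv). Here both $g_2$ and $g_2^{-1}$ are $\Delta_2$. Apply (5.4) and Lemmas 5.2.1(iii) and 5.4.1.

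(ii)⇒(iii). Write $g-\iota=\tau-\sigma+O(1)$ as in Lemma 5.2.3, with $\varepsilon=\frac12$. Then $h=(\iota-\sigma)^{-1}$ is a $2$-Lipschitz scale, and
$$h=\iota+\sigma\circ h,\qquad g\circ h=\iota+\tau\circ h+O(1). \tag{5.5}$$
Since $\sigma\circ h\in\mathcal T$, the first formula and Lemma 5.5.2(iii) show that $H$ is a $J$-function. The second formula and (2.3) show that $G\circ H$ is equivalent to a convex function.

(iii)⇒(ii). By (2.3), the drops of $g\circ h-\iota$ are bounded above, so this function is tame. By Lemmas 5.5.2(ii) and 5.4.2, $H^{-1}$ is almost linear and $\Delta_2$. Hence
$$g-\iota=(g\circ h-\iota)\circ h^{-1}+(h^{-1}-\iota)$$
is tame. ∎

*Proof of Theorem 4.2:* By Lemma 5.4.1, condition (ii) says that $g-\iota\in\mathcal T$, and condition (v) says that $g_1-g_2\in\mathcal T$. Either condition forces both $G_1$ and $G_2$ to be dilatory and $\Delta_2$. For (ii) this follows from Lemma 5.4.2, and for (v) from Lemma 5.2.3(ii). So (ii)⇔(v), by (5.4).

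Suppose that (i) holds. Characteristic functions show that $F_1\asymp F_2$. By Lemma 5.3.2, both $g-\iota$ and $g^{-1}-\iota$ are tame. Then $g^{-1}$ is dilatory by Lemma 5.2.3(ii), so $g$ is $\Delta_2$. Thus $\iota-g=(g^{-1}-\iota)\circ g$ is tame, which proves (ii).

Conversely, suppose that $F_1\asymp F_2$ and that (ii) holds. Both $G$ and $G^{-1}$ are almost convex, so $L_{F_1,G_1}$ is equivalent to $L_{F_1,G_2}$ by Theorem 4.1. The latter space is equivalent to $L_{F_2,G_2}$ by (2.1) and (2.2).

Conditions (iii) and (iv) each imply (ii), since $J$-functions belong to the group of almost linear functions. Conditions (vi), (vii) and (viii) each imply (v). Indeed, by Lemmas 5.5.2 and 5.4.1, each expresses $g_1-g_2$ as a bounded function plus a sum or difference of members of $\mathcal T$.

Now assume (ii), and write $g-\iota=\tau-\sigma+O(1)$, with scales $\tau,\sigma\in\mathcal T$ and $\sigma$ being $\frac12$-Lipschitz. We apply Lemma 5.5.2(iii).

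- For (iii), let $h$ be as in (5.5). Both $H$ and $G\circ H$ are then $J$-functions, and $G=(G\circ H)\circ H^{-1}$.
- For (iv), put $k=g+\sigma=\iota+\tau+O(1)$ and $h=k\circ g^{-1}=\iota+\sigma\circ g^{-1}$. Then $H$ and $K$ are $J$-functions, and $G=H^{-1}\circ K$.

Finally assume (v), and write $g_1-g_2=\tau-\sigma+O(1)$ in the same way.

- For (vi), take $h=\iota+\tau$ and $k=\iota+\sigma$.
- For (vii), take $w_0(2^x)=2^{\tau(x)}$ and $w_1(2^x)=2^{-\sigma(x)}$. The first is a weight because it is increasing. The second is a weight because $t^{1/2}w_1(t)$ is non-decreasing. Both satisfy $(L)$ by Lemma 5.5.2(i).
- For (viii), let $\Phi$ be the $\varphi$-function whose scale is $\tau+(\iota-\sigma)$. ∎

## 6. Must One of the Functions Be Dilatory?

It is left open in [Mo1] whether the dilatory hypothesis in Theorem 4.2 is needed. The picture of Section 5.1 shows that it is.

**Theorem 6.1.** *There are $\varphi$-functions $G_1$ and $G_2$, both satisfying the $\Delta_2$-condition, such that $G_1\circ G_2^{-1}$ is almost linear, but statement (i) of Theorem 4.1 fails for every $F$.*

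*Proof:* Let $G_2(t)=\log(1+t)$, let $g(x)=x+\frac14\cos\pi x$, and put $G_1=G\circ G_2$. Since $g-\iota$ is bounded, $G$ is almost linear. Since $g$ is Lipschitz, $G_1$ inherits two properties from $G_2$. It satisfies the $\Delta_2$-condition, and $G_1(t/c)/G_1(t)\to1$ as $t\to\infty$ for every $c>0$.

As in the proof of Lemma 5.3.1, let $f_n$ be the step function corresponding to
$$R_n=Q([2n,2n+1])\cup Q([2n+2,2n+3]).$$
The two quadrants intersect in $Q([2n,2n+3])$, so
$$\rho_{F,G_2}(f_n)=\mu(R_n)\le1,\qquad\rho_{F,G_1}(f_n)=\mu_g(R_n)=2^{1/2}-2^{-5/2}>1.$$
The non-zero values of $f_n$ are $G_2^{-1}(4^n)$ and $G_2^{-1}(4^{n+1})$, which tend to infinity. Hence, for each fixed $c$, we have $\rho_{F,G_1}(f_n/c)>1$ for all large $n$. So $\|f_n\|_{F,G_1}\to\infty$, while $\|f_n\|_{F,G_2}\le1$. ∎
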